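\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hb}{{\mathbb H}}
\newcommand{\CI}{C^{\infty}}
\newcommand{\Cev}{C^{\infty}_{\rm ev}}
\newcommand{\Cdot}{\dot C^{\infty}}
\newcommand{\Xint}{X^{\circ}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[$Q$-Curvature without Scattering Theory]
{$Q$-Curvature and Poincar\'e Metrics without Scattering Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{intro}

This note gives an elementary proof of the theorem of Fefferman and
Graham \cite[Theorem 4.1]{FG2} on the equation $\Delta_gU=n$, where $g$
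is a Poincar\'e metric on a compact manifold $X^{n+1}$ with boundary $M$
and defining function $x$. The theorem provides a unique solution
asymptotic to $\log x$ and describes its expansion at $M$ to all orders.
For $n$ even, it identifies the coefficient of $x^n\log x$ with an
explicit multiple of Branson's $Q$-curvature. The only analysis we use
is Borel's lemma, the maximum principle, and the Fredholm alternative on
a closed manifold.

The proof in \cite{FG2} differentiates a family of Poisson operators in
the spectral parameter $s$. It rests on the resolvent construction of
Mazzeo and Melrose \cite{MM}, on the continuation of the Poisson
operators through the exceptional value $s=n$ by Graham and Zworski
\cite{GZ}, and on their formula for $Q$ in terms of the scattering
matrix. The main difficulty is regularity at $M$, where $\Delta_g$
degenerates, and there are other ways to deal with it. Vasy's method
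\cite{V}, simplified by Zworski \cite{Z}, conjugates by a power of $x$
and continues the operator across $M$ in the variable $x^2$. The new
operator changes type, and is studied by microlocal estimates at radial
points. One can also combine barriers and weighted Schauder estimates
with separate arguments for tangential and normal regularity; see
\cite{GL}, \cite{AC} and the survey \cite{HX}.

We remove the boundary instead. The metric $x^2(g+g_{S^{n+1}})$ on
$\Xint\times S^{n+1}$ extends smoothly to a closed manifold $Y$ of
dimension $2n+2$, and $x^{-n-2}\Delta_gx^n$ is the restriction to
rotation invariant functions of the Laplacian of $Y$ plus a smooth
potential. The smooth invariant functions on $Y$ are exactly the smooth
even functions on $X$. Solving one ordinary elliptic equation on $Y$
therefore gives existence, the decay rate $x^n$, smoothness up to $M$
and evenness at the same time, with no boundary estimates.

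The ingredients of this construction are familiar. Reading a Bessel
operator as a radial Laplacian is the basis of Weinstein's axially
symmetric potential theory \cite{W}, and the model for $Y$ is the
classical conformal equivalence of $\Hb^{n+1}\times S^{n+1}$ with
$S^{2n+2}\setminus S^n$. The conjugated operator is the one in \cite{V},
\cite{Z}. Case and Chang \cite{CC} interpret $\Delta_g-s(n-s)$ as a
weighted conformal Laplacian, corresponding to a formal warped product.
What we use here is that for the weight $x^n$ the fiber is an actual
sphere, which closes up smoothly over $M$. We are not aware of an
earlier proof of the theorem along these lines.

Definitions are collected in \S\ref{backg}. In \S\ref{formalsec} we
solve the equation formally and compute the logarithmic coefficient
directly from the definition of $Q$. The ideas of that section are not
new. The recursion is that of \cite{FG2}, where the possibility of a
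formal identification of $Q$ is also mentioned, and the identification
is the ambient metric argument of Fefferman and Hirachi
\cite[\S\S2.2--2.3]{FH}, written in coordinates so as to obtain the
constant. In \S\ref{globalsec} we construct $Y$ and prove the theorem.
No result of \cite{FG2}, \cite{FH}, \cite{GZ} or \cite{MM} is assumed.

\section{Background}\label{backg}

Our hypotheses are those of \cite{FG2}. Let $X$ be a compact manifold
with interior $\Xint$ and boundary $M$ of dimension $n>2$. It is
understood that every component of $X$ meets $M$. Let $g$ be a
Poincar\'e metric with conformal infinity $[h]$. This means that, in the
collar $M\times[0,\delta)$ determined by the representative $h$,
\begin{equation}\label{normal}
g=x^{-2}(dx^2+h_x),\qquad h_x\sim h+h^{(2)}x^2+h^{(4)}x^4+\cdots,
\end{equation}
where $h_x$ is smooth and even to all orders, and that $E=\Ric(g)+ng$
vanishes as follows: $E=O(x^\infty)$ for $n$ odd, while $E=O(x^{n-2})$
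and $\tr_gE=O(x^{n+2})$ for $n$ even. We extend $x$ smoothly to $X$,
keeping it positive on $\Xint$.

Denote by $\Cev(X)$ the smooth functions on $X$ whose Taylor series at
$M$ contain only even powers of $x$, and by $\Cdot(X)$ those whose
Taylor series vanish. Laplacians are taken to be nonnegative. On the
collar put
$$
\theta=x\pa_x,\qquad \tau=\tfrac12\tr_{h_x}(\theta h_x).
$$
Then $x^{-2}\tau$ is smooth and even, and \eqref{normal} gives
\begin{equation}\label{lap}
\Delta_g=\theta(n-\theta)-\tau\theta+x^2\Delta_{h_x}.
\end{equation}

Suppose now that $n=2k$. Branson's definition of $Q$ involves boundaries
of every dimension $N\geq n$, for which the formulae above hold with $N$
in place of $n$. The ambient metric of \cite{FG1} is
\begin{equation}\label{ambient}
\widetilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2h_x=r^2g-dr^2,
\qquad \rho=-x^2/2,\quad r=tx.
\end{equation}
With $\tD=-\widetilde\nabla^I\widetilde\nabla_I$, the conformally
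invariant operator $P_k$ is defined by
\begin{equation}\label{gjms}
P_kf=\tD^k(t^{-\lambda}F)\big|_{t=1,\,\rho=0},\qquad \lambda=N/2-k.
\end{equation}
Here $F$ is any power series in $\rho$ with coefficients in $\CI(M)$ and
constant term $f$; the choice of $F$ does not matter
\cite[Proposition 2.1]{GJMS}. Branson \cite{B} writes $P_k1=\lambda Q^N$,
where $Q^N$ is a linear combination of complete contractions of the
curvature of $h$ and its covariant derivatives, with coefficients
rational in $N$ and regular at $N=n$. He defines $Q$ by setting $N=n$.
Any two such formulae give the same $Q$, as one sees by evaluating them
on $M\times\R^{N-n}$ for all $N>n$.

We recall how $h_x$ depends on $N$; compare \cite[\S2]{G}. Writing
$'=\pa_x$ and taking traces and norms with respect to $h_x$, one has
\begin{align*}
2E|_{TM}&=-h_x''+x^{-1}\big[(N-1)h_x'+(\tr h_x')h_x\big]\\
&\qquad +h_x'h_x^{-1}h_x'-\tfrac12(\tr h_x')h_x'+2\Ric(h_x),\\
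2E(\pa_x,\pa_x)&=-\tr h_x''+x^{-1}\tr h_x'+\tfrac12|h_x'|^2.
\end{align*}
So for $N\geq n$ and even $\nu\geq2$, the conditions on $\tr_gE$ and $E$
express
$$
(N+1-\nu)\tr_hh^{(\nu)}\quad(\nu\leq n),\qquad
(N-\nu)h^{(\nu)}+(\tr_hh^{(\nu)})h\quad(\nu<n)
$$
in terms of earlier coefficients, by formulae polynomial in $N$. By
induction, the quantities
\begin{equation}\label{data}
h^{(2)},\ \ldots,\ h^{(n-2)},\ \tr_hh^{(n)}
\end{equation}
are universal curvature expressions whose coefficients are rational in
$N$ and regular at $N=n$.

\section{Formal Solutions}\label{formalsec}

\begin{proposition}\label{formal}
There are $A_0,B_0\in\Cev(X)$, with $A_0|_M=0$ and with $B_0=0$ if $n$
is odd, such that $U_0=\log x+A_0+B_0x^n\log x$ satisfies
$\Delta_gU_0-n\in\Cdot(X)$.
\end{proposition}

\begin{proof}
Start from $\log x$, whose error is $\Delta_g\log x-n=-\tau$. Assume
inductively that the error is a series of terms $x^j(a_j+b_j\log x)$
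with $j\geq2$ even and $a_j,b_j\in\CI(M)$, where $b_j=0$ unless $n$ is
even and $j>n$. For $\alpha,\beta\in\CI(M)$,
\begin{equation}\label{indicial}
\theta(n-\theta)\big[x^j(\alpha+\beta\log x)\big]
=x^j\big[j(n-j)(\alpha+\beta\log x)+(n-2j)\beta\big].
\end{equation}
Hence the lowest term of the error can be cancelled by adding
$x^j(\alpha+\beta\log x)$. If $j\neq n$, solve first for $\beta$ and
then for $\alpha$. If $j=n$, take $\alpha=0$ and $\beta=a_n/n$. In
either case $\beta=0$ unless $n$ is even and $j\geq n$. The last two
terms of \eqref{lap} preserve parity and raise the power of $x$ by at
least two, so the new error has the same form and begins at order $j+2$
or later. Borel's lemma provides $A_0$ and $B_0$ with the resulting
Taylor series.
\end{proof}

\begin{proposition}\label{Q}
Let $n=2k$ and $U=\log x+A+Bx^n\log x$, where $A,B\in\Cev(X)$ and
$A|_M=0$. If $\Delta_gU=n+O(x^{n+1}\log x)$, then
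\begin{equation}\label{BQ}
B|_M=-2c_kQ,\qquad c_k=(-1)^k\big[2^{2k}k!(k-1)!\big]^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
We first write out the definition of $Q$. In dimension $N\geq n$,
\eqref{ambient} gives $\tD=r^{-2}[\Delta_g+r\pa_r(r\pa_r+N)]$. Apply this
to $t^wF=r^wx^{-w}F$, where $F$ is an even series in $x$ and
$w=-\lambda-2i$. By \eqref{lap} we get $\tD(t^wF)=t^{w-2}D_iF$, with
\begin{equation}\label{D}
D_i=x^{-2}\theta(2k-4i-\theta)-x^{-2}\tau\,(\theta+\lambda+2i)
+\Delta_{h_x}.
\end{equation}
Thus \eqref{gjms} reads $P_k(F|_M)=D_{k-1}\cdots D_0F|_M$. Since
$D_01=-\lambda x^{-2}\tau$,
\begin{equation}\label{QN}
Q^N=D_{k-1}\cdots D_1(-x^{-2}\tau)\big|_M.
\end{equation}
Each $D_i$ preserves even power series and lowers the order by at most
two. So \eqref{QN} involves $x^{-2}\tau$ and $h_x$ only modulo $x^n$,
that is, only $h$ and the quantities \eqref{data}. It is therefore
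rational in $N$ and regular at $N=n$, and $Q$ is the right side of
\eqref{QN} computed in dimension $n$.

Now take $N=n$, so that $D_0=x^{-2}\Delta_g$, and put $b=B|_M$. By
\eqref{lap} and \eqref{indicial}, the equation for $U$ gives
$$
-x^{-2}\tau=-D_0A+nb\,x^{2k-2}+O(x^{2k}).
$$
The remainder is at first $O(x^{2k-1}\log x)$, but it is smooth and even
because the other terms are. Insert this in \eqref{QN}. The first term
contributes $-P_k(A|_M)=0$. By \eqref{D}, $D_i$ takes an even series
beginning with $a\,x^{2(k-i)}$ to one beginning with
$-4i(k-i)a\,x^{2(k-i-1)}$. Consequently
$$
Q=nb\prod_{i=1}^{k-1}\big[-4i(k-i)\big]
=(-1)^{k-1}2^{2k-1}k!(k-1)!\,b,
$$
which is \eqref{BQ}.
\end{proof}

\section{Global Solutions}\label{globalsec}

We come to the theorem of Fefferman and Graham.

\begin{theorem}\label{main}
Let $g$ be a Poincar\'e metric on $X$, and let $x$ be the defining
function determined by a representative $h$ of its conformal infinity.
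The equation $\Delta_gU=n$ has exactly one solution $U\in\CI(\Xint)$ of
the form
\begin{equation}\label{form}
U=\begin{cases}
\log x+A+Bx^n\log x,& n\text{ even},\\
\log x+A+Bx^n,& n\text{ odd},
\end{cases}
\end{equation}
with $A,B\in\Cev(X)$ and $A|_M=0$. For $n$ even, $B|_M=-2c_{n/2}Q$.
\end{theorem}

To prove it we must remove the error left by Proposition~\ref{formal}.
The mapping property below is of the kind supplied by the resolvent
theory of \cite{MM}, \cite{V}; the simplification lies in its proof.

\begin{proposition}\label{solve}
For each $f\in\Cev(X)$ there is $v\in\Cev(X)$ such that
$\Delta_g(x^nv)=x^{n+2}f$.
\end{proposition}

\begin{proof}
Let $Y$ be obtained from $X\times S^{n+1}$ by collapsing the sphere over
each point of $M$. We identify the part of $Y$ over the collar with
$M\times\{z\in\R^{n+2}:|z|<\delta\}$ by setting $z=x\omega$,
$\omega\in S^{n+1}$. This makes $Y$ a closed smooth manifold, on which
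$O(n+2)$ acts with orbit space $X$.

The smooth invariant functions on $Y$ are precisely the lifts of the
elements of $\Cev(X)$. Indeed, a smooth invariant function is smooth and
even along a line through $z=0$. Conversely, for every $m$, an element
of $\Cev(X)$ is on the collar a polynomial in $x^2=|z|^2$ with
coefficients in $\CI(M)$, plus a remainder in $x^{2m}\CI(X)$. The
derivatives of order $j<2m$ of the lifted remainder are $O(|z|^{2m-j})$,
so the lift is $C^{2m-1}$.

Let $g_S$ be the metric of the unit sphere $S^{n+1}$, and put
$G=x^2(g+g_S)$. Over the collar,
$$
G=h_x+dx^2+x^2g_S=h_{|z|}+|dz|^2.
$$
By the preceding paragraph, applied to the components of $h_x$, $G$ is a
smooth invariant metric on $Y$. Its volume element is
$x^{2n+2}dv_g\,dv_{g_S}$, so for invariant $v$ we have
$$
\Delta_Gv=-x^{-2n-2}\operatorname{div}_g(x^{2n}\nabla_gv)
=x^{-2}\big(\Delta_gv-2nx^{-1}\langle dx,dv\rangle_g\big).
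$$
The product rule then gives
\begin{equation}\label{conj}
\Delta_g(x^nv)=x^{n+2}\,Tv,\qquad T=\Delta_G+q,\qquad
q=x^{-n-2}\Delta_g(x^n).
\end{equation}
By \eqref{lap}, $q=-nx^{-2}\tau$ on the collar, so $q$ is smooth on $Y$.
Thus $T$ is a self-adjoint elliptic operator with smooth coefficients on
a closed manifold. It commutes with the operation
$\phi\mapsto\overline\phi$ of averaging over $O(n+2)$.

Suppose that $T\phi=0$. By \eqref{conj}, $x^n\overline\phi$ is
$g$-harmonic. It is continuous on $X$ and zero on $M$, so
$\overline\phi=0$ by the maximum principle. As $f$ is invariant,
$$
\int_Yf\phi\,dv_G=\int_Yf\,\overline\phi\,dv_G=0.
$$
Hence $f$ is orthogonal to $\ker T$, and the Fredholm alternative gives
$u\in\CI(Y)$ with $Tu=f$. Take $v=\overline u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U_0$ be as in Proposition~\ref{formal}. The function
$f=x^{-n-2}(n-\Delta_gU_0)$ lies in $\Cdot(X)\subset\Cev(X)$. With $v$
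from Proposition~\ref{solve}, $U=U_0+x^nv$ solves $\Delta_gU=n$. It has
the form \eqref{form}, with $(A,B)=(A_0+x^nv,B_0)$ for $n$ even and
$(A,B)=(A_0,v)$ for $n$ odd. The difference of two solutions of the form
\eqref{form} is harmonic and tends to zero at $M$, so it vanishes by the
maximum principle. For $n$ even, Proposition~\ref{Q} gives the value of
$B|_M$.
\end{proof}

The Einstein condition was used only to identify $B|_M$ with $Q$.
Existence and uniqueness hold for every metric of the form
\eqref{normal}. On the other hand, evenness of $h_x$, which is a
standing hypothesis for Poincar\'e metrics in \cite{FG2}, is what makes
$G$ smooth. The argument as given does not apply to asymptotically
hyperbolic metrics which are not even.

The volume formulae of \cite{GZ} and \cite{FG2} follow from
Theorem~\ref{main} by the integration by parts used in \cite{FG2}:
$$
n\vol_g\{x>\ep\}=\int_{x>\ep}\Delta_gU\,dv_g
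=\ep^{-n}\int_M(\theta U)|_{x=\ep}\,dv_{h_\ep}.
$$
Here $dv_{h_\ep}$ has an even expansion in $\ep$. By \eqref{form}, the
number $n\int_MB\,dv_h$ is the coefficient of $\log\ep$ on the right
when $n$ is even, and the constant term when $n$ is odd. So for $n$ even
the coefficient of $\log(1/\ep)$ in the volume expansion is
$2c_{n/2}\int_MQ\,dv_h$, and for $n$ odd the renormalized volume is
$\int_MB\,dv_h$.

\end{document}
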